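\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MID}{\operatorname{MID}}
\newcommand{\bR}{\mathbf{R}}

\title{Many flips, two points: a short proof that testing $k$-monotonicity is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function on $\cube$ is $k$-monotone if no ascending chain of $k+1$ points receives the values $1,0,1,0,\ldots$. Grigorescu, Kumar and Wimmer showed that non-adaptive one-sided testers for $2$-monotonicity need $2^{\Omega(\sqrt n)}$ queries. More generally, for $2\le k\le s=o(\sqrt n)$, they showed that such testers need $2^{\Omega(k\sqrt n/s^2)}$ queries to tell $k$-monotone functions from functions far from $s$-monotone.

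We give a short, self-contained proof of the general theorem. It uses no chain tester, no analysis of random chains, and no matchings of violations. There are two main steps.
\begin{enumerate}
\item A slowed-down parity of a hidden set of coordinates is far from $s$-monotone, by counting along a chain partition of the cube.
\item Once this function is truncated to the middle levels, a union bound over pairs of queries shows that a tester is unlikely to see a violation.
\end{enumerate}
The argument also gains a factor of $k$ in the exponent when $s^2\le k\sqrt n/1200$. In particular, testing $k$-monotonicity needs $2^{\Omega(\sqrt n)}$ queries for every $2\le k\le\sqrt n/1200$.
\end{abstract}

\section{Introduction}

A \emph{property tester} reads a few values of a function and must decide whether the function has a given property or differs in many places from every function that has it. Monotonicity is among the oldest properties studied in this model \cite{GGLRS00}. This note concerns a generalization in which the function may change its value a bounded number of times.

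We begin with notation. Points of $\cube$ are identified with subsets of $[n]$, so that $|x|$ is the Hamming weight and $\prec$ is strict inclusion. The distance $d(f,g)$ between $f,g\colon\cube\to\{0,1\}$ is the fraction of points on which they differ. The distance from $f$ to a class of functions is its distance to the nearest member.

\begin{definition}[$k$-monotonicity]
A chain $x_1\prec\cdots\prec x_r$ is \emph{alternating} for $f$ if $f(x_i)=i\bmod 2$ for every $i$. An alternating chain of $k+1$ points is a \emph{violation to $k$-monotonicity}. A function with no such violation is \emph{$k$-monotone}, and $\M_k$ is the class of these functions.
\end{definition}

Thus $\M_1$ is the class of monotone functions, and a member of $\M_k$ changes value at most $k$ times along any chain.

For integers $k\le s$, a \emph{one-sided $(k,s)$-tester} with proximity parameter $\eps$ is a randomized query algorithm that accepts each $f\in\M_k$ with probability $1$, and rejects each $f$ with $d(f,\M_s)>\eps$ with probability at least $2/3$. It is \emph{non-adaptive} if it chooses all of its queries before seeing any answer. Testing $k$-monotonicity is the case $s=k$. Throughout, $\eps$ is any constant in $(0,1/8)$.

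\subsection{Testing $2$-monotonicity on the hypercube}

Monotonicity has a non-adaptive one-sided tester with $\tilde O(\sqrt n)$ queries \cite{KMS18}. Canonne, Grigorescu, Guo, Kumar and Wimmer \cite{CGGKW19} asked whether $k$-monotonicity can likewise be tested with $n^{O(k)}$ queries. For non-adaptive one-sided testers, Grigorescu, Kumar and Wimmer \cite{GKW19} gave a negative answer already at $k=2$.

\begin{theorem}[\cite{GKW19}]\label{thm:two}
Every non-adaptive one-sided tester for $2$-monotonicity makes $2^{\Omega(\sqrt n)}$ queries.
\end{theorem}

Here is the idea of our proof in this case. Fix a small constant $c$ and hide a random set $R$ of $\Theta(c^2n)$ coordinates. Let $f$ change value whenever $|x\cap R|$ passes a multiple of $c\sqrt n$, and then set $f$ to $0$ outside the middle levels. This function is far from $2$-monotone. The two ends of any violation have value $1$, so they lie in the middle levels and differ in at most $2\sqrt n$ coordinates. More than $c\sqrt n$ of those coordinates must belong to $R$, whereas only $O(c^2\sqrt n)$ are expected to. Hence each pair of queries is exponentially unlikely to be the two ends of a violation.

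\subsection{Parametrized monotonicity testing on the hypercube}

Theorem~\ref{thm:two} is the case $k=s=2$ of the main theorem of \cite{GKW19}, in which our $s$ is written $g(k,n)$.

\begin{theorem}[\cite{GKW19}]\label{thm:gkw}
For $2\le k\le s=o(\sqrt n)$, every non-adaptive one-sided $(k,s)$-tester makes $2^{\Omega\left(\frac{\sqrt n}{(k+1)(s/k)^2}\right)}$ queries.
\end{theorem}

We derive it from the following explicit bound, which has no factor $k+1$ in the denominator of the exponent.

\begin{theorem}\label{thm:main}
Let $2\le k\le s$ and $s^2\le k\sqrt n/1200$. Every non-adaptive one-sided $(k,s)$-tester makes at least $2^{c\sqrt n/(s/k)^2}$ queries, where $c=1/14400$.
\end{theorem}

Outside this range of $s$, the exponent in Theorem~\ref{thm:gkw} is bounded by a constant. We check that easy case too. We have not tried to optimize the constants.

\subsection{Related work and what is simplified}

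The proof in \cite{GKW19} has three parts.\footnote{All comparisons are with the version arXiv:1705.04205. That paper also gives an algorithm for the hypergrid, a separate result that we do not treat.} First, a function built from blocks of nearly equal volume is shown to be far from $\M_s$, using a large matching of violations imported from \cite{CGGKW19}. Second, a hypergeometric tail bound shows that a random maximal chain rarely contains a violation. Third, an arbitrary tester is converted into one that queries a random chain through each ascending $(k+1)$-tuple of its queries. This conversion is what costs the factor $k+1$.

We keep the central idea of \cite{GKW19}, which is to place a symmetric block function on a small hidden set of coordinates. We change the construction in two ways, and each change removes part of the analysis.
\begin{itemize}
\item Our blocks have equal \emph{width} instead of equal volume. The function is then periodic along chains, and its distance from $\M_s$ follows from a direct count (Claim~\ref{claim:far}). This replaces the first part.
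\item We truncate by the \emph{total} weight instead of the weight outside the hidden set. The ends of a violation are then close whatever the hidden set is, and one union bound (Section~\ref{sec:pairs}) replaces the second and third parts.
\end{itemize}

The tools themselves have precedents. Truncating to the middle levels and counting what a pair of queries can reveal goes back to the monotonicity lower bound of Fischer et al.\ \cite{FLNRRS02}. It was extended in \cite{CGGKW19} to give $(\Omega(n/k^2))^{k/4}$ queries for $k$-monotonicity, and our union bound with blocks of width $1$ is essentially that argument. Black, Blais and Harms \cite{BBH24} used the same scheme, with a hidden direction, to prove a $3^{\Omega(\sqrt n)}$ bound for convexity in $\{0,\pm1\}^n$. The use of chains to certify distance from $\M_s$, and the extension property in Claim~\ref{claim:extend}, also appear in \cite{CGGKW19}. Our contribution is the observation that, with the two changes above, these elementary tools give all of Theorem~\ref{thm:gkw}.

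More recently, Black \cite{Bla24} proved exponential lower bounds for testing $k$-monotonicity from uniform samples. Those bounds do not apply to testers that choose their queries.

\paragraph{Organization.} Section~\ref{sec:lb} states the properties of the hard family and deduces the theorems above. Section~\ref{sec:family} constructs and analyzes the family, and Section~\ref{sec:extend} proves the extension property.

\section{Lower Bounds over the Hypercube}\label{sec:lb}

The substance of the lower bound is the following statement.

\begin{theorem}\label{thm:family}
Let $2\le k\le s$, and suppose that $\ell=\left\lfloor \frac{k\sqrt n}{1200s^2}\right\rfloor$ is at least $1$. There is a random function $\mathbf f\colon\cube\to\{0,1\}$ such that
\begin{enumerate}
\item[(i)] $d(\mathbf f,\M_s)\ge 1/8$ always, and
\item[(ii)] any fixed set of at most $q$ points contains a violation to $k$-monotonicity for $\mathbf f$ with probability at most $\binom q2 2^{-k\ell/3}$.
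\end{enumerate}
\end{theorem}

To apply it, we need the standard fact that a one-sided tester cannot reject without seeing a violation.

\begin{claim}[\cite{CGGKW19}]\label{claim:extend}
If $Q\subseteq\cube$ contains no violation to $k$-monotonicity for $f$, then some $g\in\M_k$ agrees with $f$ on $Q$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run a $q$-query tester on $\mathbf f$. By (i), it rejects with probability at least $2/3$. Since it is one-sided, Claim~\ref{claim:extend} shows that it can reject only when its query set contains a violation. Since it is non-adaptive, the query set is independent of $\mathbf f$. So (ii) gives $\binom q2 2^{-k\ell/3}\ge 2/3$, whence $q\ge 2^{k\ell/6}$. Finally, $\ell\ge k\sqrt n/(2400s^2)$ because $\ell\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gkw}]
If $s^2\le k\sqrt n/1200$, apply Theorem~\ref{thm:main}. Otherwise $\frac{\sqrt n}{(k+1)(s/k)^2}<1200$, so it suffices to show that $q\ge2$. By Claim~\ref{claim:far} below, with $R=[n]$ and width $1$, parity is at distance $1/2-o(1)$ from $\M_s$. The tester must therefore find a violation for parity, which takes $k+1\ge3$ queries.
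\end{proof}

Two choices of parameters in Theorem~\ref{thm:main} are worth recording.

\begin{corollary}[\cite{GKW19}]
Every non-adaptive one-sided $(2,\lfloor n^{0.01}\rfloor)$-tester makes $2^{\Omega(n^{0.48})}$ queries.
\end{corollary}

\begin{corollary}\label{cor:allk}
For $2\le k\le\sqrt n/1200$, every non-adaptive one-sided tester for $k$-monotonicity makes at least $2^{\sqrt n/14400}$ queries.
\end{corollary}

The bound stated in \cite{GKW19} for all $2\le k=o(\sqrt n)$ has exponent $n^{1/4}$. Corollary~\ref{cor:allk} is tight up to a factor $\log n$ in the exponent, since \cite{CGGKW19} gives a non-adaptive one-sided tester with $2^{O(\sqrt n\log n)}$ queries for every $k$.

\subsection{Proof of Theorem~\ref{thm:family}}\label{sec:family}

A chain is \emph{saturated} if each step adds exactly one element. We use the classical symmetric chain decomposition, whose proof we recall.

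\begin{fact}[\cite{BTK51}]\label{fact:scd}
For $m\ge1$, the cube $\{0,1\}^m$ can be partitioned into $\binom{m}{\lfloor m/2\rfloor}\le 2^m/\sqrt m$ saturated chains.
\end{fact}

\begin{proof}
We build saturated chains that each run from some level $i$ to level $m-i$, so that each meets level $\lfloor m/2\rfloor$ exactly once. The cube $\{0,1\}$ is one such chain. To add a coordinate, replace each chain $z_1,\ldots,z_r$ by the chain $z_10,\ldots,z_r0,z_r1$ and, if $r>1$, the chain $z_11,\ldots,z_{r-1}1$.
\end{proof}

\subsubsection{The Hard Family}

For a nonempty set $R\subseteq[n]$ and an integer \emph{width} $w\ge1$, define the slowed-down parity
\[
h_{R,w}(x)=\left\lfloor \frac{|x\cap R|}{w}\right\rfloor \bmod 2 .
\]

\begin{claim}\label{claim:far}
$d(h_{R,w},\M_s)\ge \dfrac12-\dfrac{(s+1)w}{2\sqrt{|R|}}$.
\end{claim}

\begin{proof}
Let $g\in\M_s$. Apply Fact~\ref{fact:scd} to the coordinates in $R$, once for each setting of the other coordinates. This partitions $\cube$ into at most $2^n/\sqrt{|R|}$ chains, each step of which adds one element of $R$. Cut the chains wherever $g$ changes value. We get at most $(s+1)2^n/\sqrt{|R|}$ segments, and $g$ is constant on each.

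Along a segment $S$, the values of $h_{R,w}$ are consecutive terms of the periodic sequence $0^w1^w0^w1^w\cdots$, so the numbers of zeros and ones differ by at most $w$. Hence $g$ disagrees with $h_{R,w}$ on at least $(|S|-w)/2$ points of $S$. Sum over the segments and divide by $2^n$.
\end{proof}

Now let $\ell$ be as in Theorem~\ref{thm:family}, and put $m=(6s\ell)^2$. Since $6s\ell\le k\sqrt n/(200s)$, we have $m\le n$. Let $\MID$ be the set of points $x$ with $\bigl||x|-n/2\bigr|\le\sqrt n$. For $R\subseteq[n]$ of size $m$, define
\[
f_R(x)=\begin{cases} h_{R,\ell}(x) & \text{if } x\in\MID,\\ 0&\text{otherwise.}\end{cases}
\]
The hard function is $\mathbf f=f_{\bR}$, where $\bR$ is a uniformly random $m$-element subset of $[n]$.

The weight of a uniform point has variance $n/4$, so by Chebyshev's inequality at most a quarter of the cube lies outside $\MID$. Claim~\ref{claim:far} and $s\ge2$ now give part (i):
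\[
d(f_R,\M_s)\ \ge\ d(h_{R,\ell},\M_s)-\frac14\ \ge\ \frac14-\frac{s+1}{12s}\ \ge\ \frac18 .
\]

\subsubsection{The Hard Family vs.\ Pairs of Queries}\label{sec:pairs}

Let $t=\lceil k\ell/3\rceil$.

\begin{claim}\label{claim:pair}
Every violation to $k$-monotonicity for $f_R$ contains two points $x\prec y$ in $\MID$ with $|(y\setminus x)\cap R|\ge t$.
\end{claim}

\begin{proof}
Let $x_1\prec\cdots\prec x_{k+1}$ be the violation, and let $j$ be the odd one of $k$ and $k+1$. Then $j-2\ge\max(1,k-2)\ge k/3$. Take $x=x_1$ and $y=x_j$. Both have value $1$, so they lie in $\MID$, and so does every point between them. Thus $h_{R,\ell}$ alternates on $x_1,\ldots,x_j$, and the nondecreasing integers $\lfloor|x_i\cap R|/\ell\rfloor$ go up at each of these $j-1$ steps. It follows that $|y\cap R|-|x\cap R|>(j-2)\ell\ge k\ell/3$.
\end{proof}

Fix a pair $x\prec y$ in $\MID$. The set $y\setminus x$ has at most $2\sqrt n$ elements, and hence at most $(2e\sqrt n/t)^t$ subsets of size $t$. Each of them lies inside $\bR$ with probability at most $(m/n)^t$. Using $m=36s^2\ell^2$, $t\ge k\ell/3$ and the choice of $\ell$, we get
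\[
\Pr\bigl[\,|(y\setminus x)\cap\bR|\ge t\,\bigr]
\ \le\ \left(\frac{2em}{t\sqrt n}\right)^{t}
\ \le\ \left(\frac{216e\,s^2\ell}{k\sqrt n}\right)^{t}
\ \le\ \left(\frac{216e}{1200}\right)^{t}
\ \le\ 2^{-k\ell/3}.
\]
A set of at most $q$ points contains at most $\binom q2$ such pairs. Part (ii) follows from Claim~\ref{claim:pair} and a union bound, and Theorem~\ref{thm:family} is proved. \qed

\subsection{The extension property}\label{sec:extend}

\begin{proof}[Proof of Claim~\ref{claim:extend}]
For $x\in\cube$, let $a(x)$ be the number of points in a longest alternating chain for $f$ inside $\{z\in Q: z\preceq x\}$, the empty chain being allowed. Then $a$ is nondecreasing and $0\le a\le k$. Set $g=a\bmod 2$. Along a chain that is alternating for $g$, the function $a$ starts at $1$ or more and strictly increases. Such a chain has at most $k$ points, so $g\in\M_k$. If some $x\in Q$ had $f(x)\ne g(x)$, we could append $x$ to a chain attaining $a(x)$ and obtain a longer one. Hence $g=f$ on $Q$.
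\end{proof}

\end{document}
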